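\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Rel}{\mathrm{RelCat}_\infty}
\newcommand{\CSS}{\mathrm{CSS}}
\newcommand{\LCSS}{\mathrm{L}_{\CSS}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\NR}{\mathrm{N}^{\mathrm{R}}}
\newcommand{\WBK}{\W_{\mathrm{BK}}}
\newcommand{\gpd}{\mathrm{gpd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
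\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The universality of the Rezk nerve via d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Mazel-Gee's theorem that the Rezk nerve of a relative $\infty$-category $(\R,\W)$ generates the complete Segal space of its localization $\R[\W^{-1}]$, functorially in $(\R,\W)$. The proof rests on one observation: the canonical map from $\R$ to the $\infty$-category generated by the Rezk nerve is the colimit of the functors which delete the last entry of a string of weak equivalences, and each of these functors is visibly a localization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Localization and the Rezk nerve}

Let $\R$ be an $\infty$-category with a subcategory $\W$ of weak equivalences. The localization $\R[\W^{-1}]$ is specified by a universal property, which says little about what it looks like. By contrast, the \emph{Rezk nerve} is a simplicial space given by a formula:
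\[ \NR(\R,\W)_n = \big(\Fun([n],\R)^\W\big)^\gpd \]
is the groupoid completion of the $\infty$-category of functors $[n]\to\R$ and natural weak equivalences. This construction extends Rezk's classification diagram \cite[3.3]{Rezk}.

The two are compared through the nerve functor $\N$, which identifies $\Cat$ with the subcategory $\CSS\subset s\Sp$ of complete Segal spaces, and the reflection $\LCSS$ onto that subcategory. There are natural maps
\[ \N(\R) \xrightarrow{\ \iota\ } \NR(\R,\W) \xrightarrow{\ \theta\ } \N(\R[\W^{-1}]), \]
and Mazel-Gee proved the following \emph{local} and \emph{global} universal properties \cite[Theorem 3.8, Proposition 3.9, Corollary 3.12]{MG}.

\begin{thm*}[\ref{local}]
For every relative $\infty$-category $(\R,\W)$, the map $\LCSS(\theta)$ is an equivalence. Thus $\LCSS(\iota)$ corresponds to the localization $\R\to\R[\W^{-1}]$.
\end{thm*}

\begin{thm*}[\ref{global}]
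The functor $\N^{-1}\circ\LCSS\circ\NR\colon\Rel\to\Cat$ is canonically equivalent to the localization functor. It exhibits $\Cat$ as the localization of $\Rel$ at the maps which it inverts.
\end{thm*}

Our purpose is to give a simpler proof of these results. Here is the idea. Let $\R_m\subset\Fun([m],\R)$ be the full subcategory on the strings $x_0\to\cdots\to x_m$ of weak equivalences. Exchanging two simplicial coordinates shows that the Rezk nerve generates the $\infty$-category $\colim_m\R_m$. Now shift the index by one. The resulting simplicial object, the \emph{d\'ecalage} of $\R_\bullet$, has colimit $\R$ via evaluation at the last entry. So the map to be understood is
\[ \R\simeq\colim_m\R_{m+1}\longrightarrow\colim_m\R_m, \]
the colimit of the functors which delete the last entry. Each of these is the localization at the morphisms
\[ (x_0\to\cdots\to x_m = x_m)\longrightarrow(x_0\to\cdots\to x_m\to x_{m+1}), \]
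and evaluation at the last entry takes these morphisms to exactly the maps in $\W$. Hence the colimit is the localization at $\W$.

\begin{rem}
The original proof \cite{MG} passes through several model categories and an explicit zigzag of simplicial homotopies. Arakawa \cite{Ara} generalized the theorem to marked simplicial sets, again using model categories. Raptis and Steimle \cite[Theorem 5.2]{RS} recover it from an adjunction between relative and double $\infty$-categories.

The simplest earlier proof that we know, and the closest to ours, is that of Arakawa and Cnossen \cite{AC}; it was adapted to $\infty$-operads in \cite{ACP}. \emph{The simplicial object $\R_\bullet$ and the exchange of coordinates (Lemma \ref{rows}) are taken from their paper.} They then compare $\R_\bullet$ with the constant diagram at $\R[\W^{-1}]$. To do so they
\begin{itemize}
\item localize each $\R_m$ at its natural weak equivalences, and identify the result with $\R[\W^{-1}]$ using the invariance of localization under homotopy equivalences of relative $\infty$-categories;
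\item deduce, from a result of Ramzi on monomorphisms of diagrams, that cocones on the constant diagram form a subspace of the cocones on $\R_\bullet$; and
\item prove separately that every cocone on $\R_\bullet$ lies in this subspace, using the dual of the morphism displayed above in the case $m=0$.
\end{itemize}
The new step here is to compare $\R_\bullet$ with its own d\'ecalage instead. One computation of a fiber, which is an elementary form of their second step, then does the work of all three. It needs no relative structure on $\R_m$ and no invariance property of localization, and it does not mention $\R[\W^{-1}]$ at all. The only added ingredient is the classical extra degeneracy argument, which we reprove in a few lines.

Finally, the global statement follows from the local one simply because $\theta$ is natural; such naturality is also recorded in \cite{AC}. The computation of the automorphisms of $\Cat$ used in \cite{MG} is not needed.
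\end{rem}

\subsection{Conventions}

We work invariantly with $\infty$-categories, and freely use the basic theory of limits, adjunctions and cofinality from \cite{HTT}. We write $\Sp\subset\Cat$ for the $\infty$-category of spaces, $s\Sp=\Fun(\bD^\op,\Sp)$, and $\hom$ for mapping spaces. The maximal subgroupoid of $\C$ is $\C^\simeq$, and its groupoid completion is $\C^\gpd$. A \emph{monomorphism} of spaces is a map whose fibers are empty or contractible, that is, an equivalence onto a union of components. We pass to a larger universe when localizing $\Rel$ itself.

\subsection{Outline}

\begin{itemize}
\item In \S\ref{s-rel}, we recall localizations and an easy way to recognize one.
\item In \S\ref{s-css}, we recall the equivalence $\Cat\simeq\CSS$, which is needed even to state the theorems.
\item In \S\ref{s-nerve}, we state the local universal property and derive the global one.
\item In \S\ref{s-proof}, we prove the local universal property.
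\end{itemize}

\section{Relative $\infty$-categories and localizations}\label{s-rel}

\begin{defn}
A \emph{relative $\infty$-category} $(\R,\W)$ consists of an $\infty$-category $\R$ and a subcategory $\W$ containing $\R^\simeq$. These form an $\infty$-category $\Rel$, in which $\hom((\R,\W),(\R',\W'))\subset\hom(\R,\R')$ is the union of the components of those functors that carry $\W$ into $\W'$.

The fully faithful functor $\min\colon\Cat\to\Rel$ given by $\min(\C)=(\C,\C^\simeq)$ has a left adjoint, the \emph{localization} functor
\[ \Loc(\R,\W)=\R[\W^{-1}]=\R\amalg_\W\W^\gpd . \]
We denote the unit by $\gamma$, and we write $\WBK\subset\Rel$ for the subcategory of maps inverted by $\Loc$.
\end{defn}

Thus $\gamma^*\colon\hom(\R[\W^{-1}],\C)\to\hom(\R,\C)$ is a monomorphism whose image consists of the functors that invert $\W$. The next lemma is a form of the standard fact that reflections and coreflections are localizations (cf.\ \cite[Proposition 5.2.7.12]{HTT}).

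\begin{lem}\label{retract}
Let $r\colon\A\to\B$ and $s\colon\B\to\A$ be functors with $rs\simeq\id_\B$. Let $\varepsilon$ be a natural transformation between $sr$ and $\id_\A$, in either direction, such that $r\varepsilon$ is an equivalence. Then for every $\infty$-category $\C$, the map
\[ r^*\colon\hom(\B,\C)\to\hom(\A,\C) \]
is a monomorphism whose image consists of those $g$ for which $g\varepsilon$ is an equivalence.
\end{lem}

\begin{proof}
Such functors $g$ span a full subcategory $\mathcal{M}\subset\Fun(\A,\C)$. Since $r\varepsilon$ is an equivalence, $r^*$ carries $\Fun(\B,\C)$ into $\mathcal{M}$. We have $s^*r^*\simeq\id$, and $g\mapsto g\varepsilon$ is a natural equivalence between $r^*s^*$ and the identity of $\mathcal{M}$. So $r^*\colon\Fun(\B,\C)\to\mathcal{M}$ is an equivalence. Now pass to maximal subgroupoids.
\end{proof}

\section{Complete Segal spaces}\label{s-css}

Like the earlier proofs, ours takes the following foundational result as given \cite{Rezk,JT}; see also \cite{HS}. \emph{The nerve functor
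\[ \N\colon\Cat\to s\Sp,\qquad \N(\C)_n=\hom([n],\C), \]
is fully faithful, and its essential image $\CSS$ is the target of a reflection $\LCSS\colon s\Sp\to\CSS$.} We will use one well-known consequence.

\begin{lem}\label{realize}
There is a natural equivalence $\colim_m\N(\C)_m\simeq\C^\gpd$, under which the structure map at $m=0$ is the composite $\C^\simeq\to\C\to\C^\gpd$.
\end{lem}

\begin{proof}
For a space $Y$, the nerve $\N(Y)$ is constant at $Y$, because each $[n]^\gpd$ is contractible. Hence, naturally in $\C$ and $Y$,
\[ \hom\big(\colim_m\N(\C)_m,Y\big)\simeq\hom(\N(\C),\N(Y))\simeq\hom(\C,Y)\simeq\hom(\C^\gpd,Y). \]
Restricting a map $\N(\C)\to\N(Y)$ to degree $0$ corresponds to restricting a functor $\C\to Y$ to $\C^\simeq$. Both claims follow by the Yoneda lemma.
\end{proof}

\section{The Rezk nerve and its universal properties}\label{s-nerve}

\begin{defn}
Let $\Fun([n],\R)^\W\subset\Fun([n],\R)$ be the subcategory with all objects and with those natural transformations whose components lie in $\W$. The \emph{Rezk nerve} is the functor
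\[ \NR\colon\Rel\to s\Sp,\qquad\NR(\R,\W)_n=\big(\Fun([n],\R)^\W\big)^\gpd . \]
\end{defn}

Since $\W$ contains all equivalences, the maximal subgroupoid of $\Fun([n],\R)^\W$ is $\N(\R)_n$. Mapping it to the groupoid completion gives a map
\[ \iota\colon\N(\R)\to\NR(\R,\W), \]
natural in $(\R,\W)$. When $\W=\R^\simeq$, the $\infty$-category $\Fun([n],\R)^\W$ is already a groupoid, so $\iota$ is an equivalence. We use this to identify $\NR\circ\min$ with $\N$. Applying $\NR$ to the unit $\gamma$ then gives a map
\[ \theta\colon\NR(\R,\W)\to\N(\R[\W^{-1}]), \]
also natural in $(\R,\W)$. The naturality of $\iota$ gives $\theta\iota\simeq\N(\gamma)$.

We can now state the \emph{local universal property}, which is proved in \S\ref{s-proof}.

\begin{thm}\label{local}
Let $(\R,\W)$ be a relative $\infty$-category.
\begin{enumerate}
\item For every $\infty$-category $\C$, both vertical maps are equivalences in the commutative square
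\[ \begin{tikzcd}
\hom((\R,\W),\min(\C)) \arrow[r,hook] \arrow[d,"\NR"'] & \hom(\R,\C) \arrow[d,"\N"] \\
\hom(\NR(\R,\W),\N(\C)) \arrow[r,"\iota^*"'] & \hom(\N(\R),\N(\C))
\end{tikzcd} \]
provided by the naturality of $\iota$.
\item The map $\LCSS(\theta)$ is an equivalence. Hence $\LCSS(\iota)$ corresponds under $\CSS\simeq\Cat$ to $\gamma\colon\R\to\R[\W^{-1}]$.
\end{enumerate}
\end{thm}

The \emph{global universal property} is a formal consequence.

\begin{cor}\label{global}
The transformation $\theta$ induces an equivalence $\N^{-1}\circ\LCSS\circ\NR\simeq\Loc$ of functors $\Rel\to\Cat$. Moreover, this functor induces an equivalence
\[ \Rel[\WBK^{-1}]\xrightarrow{\ \sim\ }\Cat . \]
\end{cor}

\begin{proof}
By Theorem \ref{local}(2), the natural transformation
\[ \LCSS(\theta)\colon\LCSS\circ\NR\to\LCSS\circ\N\circ\Loc\simeq\N\circ\Loc \]
is an equivalence, which is the first claim.

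Since $\min$ is fully faithful, $\Loc\circ\min\simeq\id$ and $\Loc\gamma$ is an equivalence; in particular the components of $\gamma$ lie in $\WBK$. By Lemma \ref{retract} with $(r,s,\varepsilon)=(\Loc,\min,\gamma)$, restriction along $\Loc$ is a monomorphism whose image contains every functor that inverts $\WBK$. Conversely, a functor that factors through $\Loc$ inverts $\WBK$ by definition. So $\Loc$ is the localization at $\WBK$.
\end{proof}

\section{The proof of Theorem \ref{local}}\label{s-proof}

Let $\R_m\subset\Fun([m],\R)$ be the full subcategory on the functors that factor through $\W$. These form a simplicial $\infty$-category $\R_\bullet$ with $\R_0=\R$.

Let $T\colon\bD\to\bD$ be the functor which adjoins a new top element, so that $T[m]=[m+1]$. The inclusions of the old elements and of the new one,
\[ [m]\xrightarrow{\ \delta\ }[m+1]\xleftarrow{\ v\ }[0], \]
are natural in $[m]$. Restriction along them gives functors
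\[ \R_m\xleftarrow{\ d\ }\R_{m+1}\xrightarrow{\ e\ }\R, \]
where $d$ deletes the last entry of a string and $e$ evaluates at it.

We give the argument first, and then verify the two formal identifications that it uses (Lemmas \ref{rows} and \ref{dec}).

\begin{proof}[Proof of Theorem \ref{local}]
Fix $\C$, and consider the cosimplicial space $Z^m=\hom(\R_m,\C)$. By Lemma \ref{rows} and the full faithfulness of $\N$, the map $\iota^*$ is the projection $\lim_m Z^m\to Z^0$. By Lemma \ref{dec}, this projection is in turn identified with
\[ \lim_m d^*\colon\lim_m Z^m\longrightarrow\lim_m Z^{m+1}, \]
in such a way that $f\in Z^0=\hom(\R,\C)$ corresponds to the compatible family of functors $fe\in Z^{m+1}$. Limits commute with fibers, so the fiber of $\iota^*$ over $f$ is $\lim_m F^m$, where $F^m$ is the fiber of $d^*\colon Z^m\to Z^{m+1}$ over $fe$.

Fix $m$. Define $\sigma\colon[m+1]\to[m]$ by $\sigma(i)=i$ for $i\le m$ and $\sigma(m+1)=m$. Restriction along $\sigma$ is the functor $s\colon\R_m\to\R_{m+1}$ which repeats the last entry. The relations $\sigma\delta=\id$ and $\delta\sigma\le\id$ give an equivalence $ds\simeq\id$ and a natural transformation $\varepsilon\colon sd\to\id$, whose component at a string $x$ is
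\[ \begin{tikzcd}
x_0 \arrow[r] \arrow[d,equal] & \cdots \arrow[r] & x_m \arrow[r,equal] \arrow[d,equal] & x_m \arrow[d] \\
x_0 \arrow[r] & \cdots \arrow[r] & x_m \arrow[r] & x_{m+1}.
\end{tikzcd} \]
Thus $d\varepsilon$ is an equivalence, while $e\varepsilon_x$ is the last arrow of $x$. The arrows arising in this way are exactly those of $\W$, since any weak equivalence can be preceded by $m$ identities. So $fe\varepsilon$ is an equivalence if and only if $f$ inverts $\W$. By Lemma \ref{retract}, the space $F^m$ is contractible if $f$ inverts $\W$, and is empty otherwise. This holds for every $m$, so it holds for $\lim_m F^m$.

We have shown that $\iota^*$ is a monomorphism whose image consists of the functors that invert $\W$. The top map of the square in (1) has the same description, and the right map is an equivalence, so (1) follows. The composite $\iota^*\theta^*\simeq\N(\gamma)^*$ has this description too. Therefore
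\[ \theta^*\colon\hom(\N(\R[\W^{-1}]),\N(\C))\to\hom(\NR(\R,\W),\N(\C)) \]
is an equivalence for every $\C$, and (2) follows by the Yoneda lemma in $\CSS$.
\end{proof}

The first identification is due to Arakawa and Cnossen \cite[\S2]{AC}.

\begin{lem}\label{rows}
There is an equivalence $\NR(\R,\W)\simeq\colim_m\N(\R_m)$ in $s\Sp$, under which $\iota$ is the structure map at $m=0$.
\end{lem}

\begin{proof}
Consider the subspace of $\hom([n]\times[m],\R)$ on those functors that carry each $\{i\}\times[m]$ into $\W$. Currying in the two possible ways identifies it with both sides of
\[ \hom\big([m],\Fun([n],\R)^\W\big)\simeq\hom([n],\R_m), \]
naturally in $[m]$ and $[n]$. Take the colimit over $[m]\in\bD^\op$, and apply Lemma \ref{realize} to the left side.
\end{proof}

The second is the classical extra degeneracy argument for the d\'ecalage; see \cite[Lemma 6.1.3.16]{HTT} or \cite[Tag 04S6]{Ker}.

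\begin{lem}\label{dec}
For any cosimplicial space $Z$, the map $v_*\colon Z^0\to\lim_m Z^{m+1}$ is an equivalence, and the composite
\[ \lim_m Z^m\xrightarrow{\ \lim\delta_*\ }\lim_m Z^{m+1}\xrightarrow{\ (v_*)^{-1}\ }Z^0 \]
is the projection. Here $Z^{\bullet+1}=Z\circ T$.
\end{lem}

\begin{proof}
Let $\bD_\top\subset\bD$ be the subcategory of maps that preserve top elements. The functor $T\colon\bD\to\bD_\top$ is left adjoint to the inclusion, so restriction along it does not change limits \cite[Theorem 4.1.3.1]{HTT}. Since $[0]$ is initial in $\bD_\top$, it follows that $v_*$ is an equivalence.

Let $p\colon\lim_m Z^{m+1}\to Z^1\to Z^0$ be the projection followed by the codegeneracy. The map $[1]\to[0]$ is a retraction of both $v$ and $\delta$. The first fact shows that $p$ is inverse to $v_*$, and the second that $p\circ\lim\delta_*$ is the projection.
\end{proof}

\end{document}
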